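\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theoa}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newtheorem*{rema*}{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fat}{\mathsf{Fatou}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\R{\mathbf{R}}
\newcommand\C{\mathbf{C}}
\renewcommand\P{\mathbb{P}}
\newcommand\T{\mathbb{T}}
\newcommand\A{\mathcal{A}}
\newcommand\e{\mathrm{e}}
\newcommand\mean[1]{\langle #1\rangle}

\begin{document}

\title[Real locus and Fatou set: an elementary construction]
{On birational diffeomorphisms whose real locus lies in the Fatou set:
an elementary construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

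\begin{abstract}
Moncet proved that $\P^1\times\P^1$ has a birational diffeomorphism of
dynamical degree greater than one whose Fatou set contains the real locus.
We give an elementary, self-contained proof, which produces an explicit map.
We also give a short proof of his description of the real components that a
Fatou set can contain.
\end{abstract}

\keywords{Birational diffeomorphism, Fatou set, dynamical degree, Herman ring,
small divisors}

\maketitle

\section*{Introduction}

In \cite{moncet}, Moncet showed that a real birational map of a surface can
act as a rotation around the whole real locus while the degrees of its
iterates grow exponentially. Cao \cite{cao} has recently found the same
behaviour for an automorphism of a projective K3 surface. Both constructions
rely on the Arnold--Moser--Herman theorem on diffeomorphisms of the torus
\cite[Annexe]{herman}, and Moncet's also relies on Xie's lower bound for
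dynamical degrees \cite{xie}. Here we prove Moncet's theorem without appealing
to either result.

\begin{defi}
Let $X$ be a smooth real projective surface. A \emph{birational
diffeomorphism} of $X$ is a real birational map $f$ such that the
indeterminacy sets $\Ind(f)$ and $\Ind(f^{-1})$ contain no real point. Its
\emph{Fatou set} $\Fat(f)$ is the largest open subset of $X(\C)$ on which the
maps $f^n$, $n\in\Z$, are holomorphic and form a normal family. Its
\emph{dynamical degree} is $\lambda(f)=\lim\|(f^n)^*\|^{1/n}$, where $(f^n)^*$
is the action on cohomology.
\end{defi}

The main theorem of \cite{moncet}, which we prove in Section~\ref{sec-example},
reads as follows.

\begin{theoa}[Moncet]\label{thm-main}
The real surface $X=\P^1\times\P^1$, whose real locus is a torus, has a
birational diffeomorphism $f$ with the following properties.
\begin{enumerate}
\item $\lambda(f)>1$.
\item $X(\R)\subset\Fat(f)$. More precisely, $X(\R)$ has an invariant
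neighbourhood in $X(\C)$ on which $f$ is holomorphically conjugate to a
rotation of a product of two annuli.
\end{enumerate}
\end{theoa}

In coordinates where $X(\R)=\{|x|=|y|=1\}$, our example is
\begin{equation}\label{example}
f(x,y)=\big(\e^{i\alpha_1}xB(y),\ \e^{i\alpha_2}yB(xB(y))\big),
\qquad B(x)=\left(\frac{1-t/x}{1-tx}\right)^2,
\end{equation}
where $\alpha$ is any Diophantine vector and $t>0$ is small enough. It
satisfies $\lambda(f)\geq 9$.

Like Moncet's map, it is the square of a map of the type
$(x,y)\mapsto(y,xB(y))$, followed by a rotation. He writes this formula in real
affine coordinates, where the rotation does not respect the multiplicative
structure. He must then locate the indeterminacy points, apply
\cite{diller-favre}, and take a rational function of degree above $33\,000$ to
meet Xie's criterion. We write the formula in the coordinates where the
rotation is itself a multiplication. This and the choice of $B$ simplify both
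halves of the proof.
\begin{itemize}
\item The inequality $\deg(h_1/h_2)\leq\deg h_1+\deg h_2$ gives
$\lambda(f)\geq 9$ in a few lines, for every rotation.
\item In angular coordinates, the coefficient of $t^j$ in $f$ is a
trigonometric polynomial of degree at most $j$. The conjugacy can therefore be
built as a power series in $t$, by an induction that meets only finitely many
small divisors at each step. There are no Cauchy estimates and no quadratic
remainders to bound.
\end{itemize}

The second result of \cite{moncet} is independent of the first. In
Section~\ref{sec-general} we deduce it from the textbook description of
automorphisms of compact Riemann surfaces. This replaces the Lie group theory,
the Lefschetz formula and the study of circle actions used in \cite{moncet}.

\begin{theoa}[Moncet]\label{thm-general}
Let $f$ be a birational diffeomorphism of infinite order of a smooth real
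projective surface $X$, and let $S\subset\Fat(f)$ be a connected component of
$X(\R)$. Then $S$ is a sphere, a projective plane, a torus or a Klein bottle,
$f$ has exactly $\chi(S)$ periodic points on $S$, and some iterate of $f$ is
conjugate on $S$ to a rotation.
\end{theoa}

\begin{rema*}
Several ideas are borrowed. Blaschke factors come from Herman's rings in one
variable; degree growth for Blaschke products in two variables is studied in
\cite{pujals-roeder}. Our degree count is an algebraic form of an argument of
Ablowitz, Halburd and Herbst on difference equations \cite{ahh}. Convergence
statements like Proposition~\ref{prop-series} go back to Moser \cite{moser},
and the Newton correction we use is the classical one (see \cite{zehnder}). It
is applied to power series in \cite{ccl}, and to series with trigonometric
polynomial coefficients in \cite{bustamante-llave}. The way we shrink the
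radius follows the Bruno--R\"ussmann approach to Siegel's theorem (see
\cite{bernard}).
\end{rema*}


\section{An explicit map of the torus}\label{sec-example}

We apply the Cayley transform $\xi\mapsto(\xi-i)/(\xi+i)$ to both factors of
$X=\P^1\times\P^1$. The real structure becomes
$\sigma(x,y)=(1/\bar x,1/\bar y)$, and the real locus becomes
$\T^2=\{|x|=|y|=1\}$. The rotations
\[
R_\beta(x,y)=(\e^{i\beta_1}x,\e^{i\beta_2}y),\qquad\beta\in\R^2,
\]
are real automorphisms of $X$. Angular coordinates $z=(z_1,z_2)$ are defined by
$(x,y)=(\e^{iz_1},\e^{iz_2})$.

\subsection{Conjugacy by power series}

For $k\in\Z^2$ put $|k|=|k_1|+|k_2|$. Fix a \emph{Diophantine} vector
$\alpha\in\R^2$: for some $0<\gamma\leq1$ and $\tau>0$,
\begin{equation}\label{diop}
|\e^{ik\cdot\alpha}-1|\geq\gamma|k|^{-\tau}
\qquad\text{for all }k\in\Z^2\setminus\{0\}.
\end{equation}
Almost every vector is Diophantine; an example is given in
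Remark~\ref{rem-numbers}.

Let $\A$ be the real algebra of formal series in $t$ of the form
\[
h=\sum_{j\geq0}\ \sum_{|k|\leq j}h_{j,k}\,t^j\e^{ik\cdot z},
\qquad h_{j,-k}=\overline{h_{j,k}}.
\]
We write $h=O(t^n)$ if $h$ has no term with $j<n$, and $[h]_m$ for the sum of
its terms with $j<m$. We denote by $h^+$ the series $h(z+\alpha)$, by $\mean h$
the mean in $z$ (the terms with $k=0$), and by $D$ the derivative in $z$. For
$r>0$ put
\[
\|h\|_r=\sum_{j,k}|h_{j,k}|\,r^j\in[0,+\infty].
\]
The norm of a column vector is the largest norm of an entry, and the norm of a
matrix is the largest sum of the norms in a row. These norms are
submultiplicative, and they do not increase under $h\mapsto h^+$,
$h\mapsto\mean h$ or $h\mapsto[h]_m$. We need three more observations.

\begin{enumerate}
\item[(a)] If $h=O(t^n)$ and $0<q\leq1$, then $\|h\|_{qr}\leq q^n\|h\|_r$.

\item[(b)] If $h=[h]_m$, only frequencies $|k|<m$ occur, so
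$\|Dh\|_r\leq m\|h\|_r$. If moreover $\mean h=0$, dividing $h_{j,k}$ by
$\e^{ik\cdot\alpha}-1$ for $k\neq0$ gives a series $w$ with
\[
w^+-w=h,\qquad\|w\|_r\leq\gamma^{-1}m^\tau\|h\|_r.
\]

\item[(c)] For $u\in\A^2$ with $u=O(t)$, the series
\[
h(z+u):=\sum_{j,k}h_{j,k}\,t^j\e^{ik\cdot z}\exp(ik\cdot u)
\]
belongs to $\A$. The chain rule and Taylor's formula hold for it, term by term.
If $\|u\|_r\leq1$, then $\|\exp(ik\cdot u)\|_r\leq\e^{|k|}\leq3^j$, so
\[
\|h(z+u)\|_r\leq\|h\|_{3r}.
\]
When this bound is finite, the fully expanded sum converges absolutely for
$0<t\leq r$ and $z\in\R^2$, so it represents the composite function.
\end{enumerate}

We want $z\mapsto z+u(z)$ to conjugate the translation by $\alpha$ to a map
$z\mapsto z+\alpha+\theta+P(z)$, where $P$ is given and the constant $\theta$
is free. This is equation \eqref{conj} below.

\begin{prop}\label{prop-series}
Let $P\in\A^2$ satisfy $P=O(t)$ and $\|P\|_{3r_0}\leq1$ for some $r_0>0$. There
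exist $\rho\in(0,r_0]$, $u\in\A^2$ and $\theta\in\R[[t]]^2$ such that $u$ and
$\theta$ are $O(t)$, the norms $\|u\|_\rho$, $\|Du\|_\rho$, $\|\theta\|_\rho$
are at most $1/4$, and
\begin{equation}\label{conj}
E(u,\theta):=P(z+u)+\theta+u-u^+=0.
\end{equation}
\end{prop}

\begin{proof}
For $n=1,2,4,8,\dots$ we construct $u,\theta=O(t)$ and $r\in(0,r_0]$ with
\begin{equation}\label{induction}
E(u,\theta)=O(t^n),\qquad
\|u\|_r,\ \|Du\|_r,\ \|\theta\|_r\leq\frac14-\frac1{4n}.
\end{equation}
For $n=1$ take $u=\theta=0$ and $r=r_0$. Assume \eqref{induction} for some $n$,
and put $E=E(u,\theta)$ and $M=I+Du$. By (c), $\|E\|_r\leq2$.

\smallskip
\emph{Doubling the order.}
By the geometric series, $N=(M^+)^{-1}$ exists and $\|N-I\|_r\leq1/3$. In the
same way, $\mean N^{-1}$ exists and has norm at most $3/2$. Put
\[
c=-\mean N^{-1}\mean{NE}.
\]
Then $\|c\|_r\leq4$, and $N(E+c)$ has mean zero and norm at most $8$. Using
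(b), define $w$ and $v$ by
\[
w^+-w=[N(E+c)]_{2n},\qquad v=[Mw]_{2n}.
\]
Like $E$, the series $c$, $w$ and $v$ are $O(t^n)$. Differentiating the
definition of $E$ gives $DE=DP(z+u)M+M-M^+$. Hence, by Taylor's formula and up
to $O(t^{2n})$,
\begin{align*}
E(u+v,\theta+c)&\equiv E+c+DP(z+u)Mw+Mw-M^+w^+\\
&=E+c-M^+(w^+-w)+(DE)w\\
&\equiv(DE)w\equiv0.
\end{align*}

\smallskip
\emph{Shrinking the radius.}
Since $\|M\|_r\leq5/4$, observation (b) shows that $\|v\|_r$, $\|Dv\|_r$ and
$\|c\|_r$ are at most
\[
K_n=10\gamma^{-1}(2n)^{\tau+1}.
\]
Put $r'=(8nK_n)^{-1/n}\,r$. By (a), the same three norms at the radius $r'$ are
at most $1/(8n)$. Thus $(u+v,\theta+c,r')$ satisfies \eqref{induction} with
$2n$ in place of $n$.

\smallskip
The sum of $\frac1n\log(8nK_n)$ over the powers of $2$ is finite, so the radii
decrease to some $\rho>0$. The corrections made at stage $n$ are $O(t^n)$, so
each coefficient of $u$ and $\theta$ changes only finitely many times. The
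limiting series satisfy \eqref{conj} to every order, and they inherit the bounds
of \eqref{induction} at the radius $\rho$.
\end{proof}

We now fix a real number $t\in(0,\rho)$, and keep the letters $P$, $u$ and
$\theta$ for the sums of the series.

\begin{prop}\label{prop-fatou}
Let $f$ be a birational diffeomorphism of $X$ given on $\T^2$, in angular
coordinates, by $F(z)=z+\alpha+\theta+P(z)$. Then $\T^2$ has an invariant
neighbourhood $\Omega\subset\Fat(f)$ on which $f$ is holomorphically conjugate
to the rotation $R_\alpha$ of a product of two annuli.
\end{prop}

\begin{proof}
Let $W\subset\C^2$ be the convex set where $|\operatorname{Im}z_1|$ and
$|\operatorname{Im}z_2|$ are less than $\log(\rho/t)$. On $W$ we have
$|t^j\e^{ik\cdot z}|\leq\rho^j$ whenever $|k|\leq j$. So $u$ is holomorphic on
$W$, and $\frac14$-Lipschitz for the maximum norm. Therefore $\Psi=\id+u$ is
injective on $W$ and has invertible differential. As $u$ is real on $\R^2$, the
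contraction principle gives $\Psi(\R^2)=\R^2$. Since $u$ is $2\pi\Z^2$-periodic,
$\Psi$ induces a biholomorphism
\[
\psi:\{t/\rho<|x|<\rho/t\}\times\{t/\rho<|y|<\rho/t\}\longrightarrow\Omega
\]
onto an open subset $\Omega$ of $X(\C)$, with $\psi(\T^2)=\T^2$.

Equation \eqref{conj} says that $F(\Psi(z))=\Psi(z+\alpha)$ on $\R^2$. Thus, for
every $n\in\Z$,
\[
f^n=\psi\circ R_{n\alpha}\circ\psi^{-1}
\]
on $\T^2$, and hence on the connected set $\Omega\setminus\Ind(f^n)$ by the
identity principle. The right-hand side is holomorphic on $\Omega$, so $f^n$ has
no indeterminacy point there. Finally, the rotations form a compact group, so
the family $(f^n)_{n\in\Z}$ is normal on $\Omega$.
\end{proof}

\subsection{The maps and their dynamical degree}

For $0<t<1$ and $\beta\in\R^2$, put
\[
B(x)=\left(\frac{1-t/x}{1-tx}\right)^2=\frac{(x-t)^2}{x^2(1-tx)^2},
\qquad g(x,y)=(y,xB(y)),\qquad f_{t,\beta}=R_\beta\circ g^2.
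\]
The function $B$ has degree $4$, has no zero or pole on the unit circle, and
satisfies $B(1/\bar x)=1/\overline{B(x)}$. So $g$ commutes with $\sigma$, and
both $g$ and its inverse $(x,y)\mapsto(y/B(x),x)$ are regular along $\T^2$.
Hence $f_{t,\beta}$ is a birational diffeomorphism of $X$.

\begin{lemm}\label{lem-degree}
For all $t\in(0,1)$ and $\beta\in\R^2$, we have $\lambda(f_{t,\beta})\geq9$.
\end{lemm}

\begin{proof}
Write $f_{t,\beta}^n(x,y)=(x_n,y_n)$, $a=\e^{i\beta_1}$ and $b=\e^{i\beta_2}$.
Then
\[
B(y_n)=\frac{x_{n+1}}{a\,x_n},\qquad
B(x_{n+1}/a)=\frac{y_{n+1}}{b\,y_n}.
\]
Let $p_n$ and $q_n$ be the degrees of $x_n$ and $y_n$ as rational functions of
$y$ over the field $\C(x)$, so that $p_0=0$ and $q_0=1$. In one variable,
degrees multiply under composition, and the degree of a quotient is at most the
sum of the degrees. Therefore
\[
4q_n\leq p_{n+1}+p_n,\qquad 4p_{n+1}\leq q_{n+1}+q_n.
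\]
If $p_n\leq q_n$, these give $p_{n+1}\geq3q_n$ and then $q_{n+1}\geq3p_{n+1}$.
By induction, $q_n\geq9^n$. Now $q_n$ is the intersection number
$(f_{t,\beta}^n)^*H\cdot V$, where $H$ and $V$ are the classes of the lines
$\{y=\mathrm{const}\}$ and $\{x=\mathrm{const}\}$. It is thus bounded by a
constant times $\|(f_{t,\beta}^n)^*\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Expanding $\log(1-t\e^{\pm is})$ gives, for real $s$,
\[
B(\e^{is})=\e^{i\varphi(s)},\qquad
\varphi(s)=4\sum_{j\geq1}\frac{t^j}{j}\sin(js).
\]
In angular coordinates, $f_{t,\beta}$ is therefore the map
$z\mapsto z+\beta+P(z)$, where
\[
P(z)=\big(\varphi(z_2),\ \varphi(z_1+\varphi(z_2))\big).
\]
The series $\varphi(z_1)$ and $\varphi(z_2)$ lie in $\A$, are $O(t)$, and have
norm $4\log(5/4)<1$ at the radius $1/5$. By (c), $P$ lies in $\A^2$, is $O(t)$,
and satisfies $\|P\|_{1/15}\leq1$.

Apply Proposition~\ref{prop-series} with $r_0=1/45$, fix $t\in(0,\rho)$, and let
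$f=f_{t,\alpha+\theta}$. Lemma~\ref{lem-degree} gives assertion~(1), and
Proposition~\ref{prop-fatou} gives assertion~(2).\qed

\medskip
The next two remarks serve only to make the example explicit.

\begin{rema}
In fact $\theta=0$, so $f$ is the map \eqref{example}. Indeed, $F$ is composed
of two shears and a translation, so it preserves area on the torus. Also $P$ has
mean zero, because $\varphi$ does (for the second entry, integrate first in
$z_1$). Hence
\[
F^m-\id-m\alpha=\sum_{j=0}^{m-1}(\theta+P\circ F^j)
\]
has mean $m\theta$. But its value at $\Psi(z)$ is $u(z+m\alpha)-u(z)$, which is
bounded independently of $m$ and $z$.
\end{rema}

\begin{rema}\label{rem-numbers}
The vector $\alpha=2\pi(2^{1/3},2^{2/3})$ satisfies \eqref{diop} with
$\gamma=1/4$ and $\tau=2$. To see this, let $k\neq0$ and choose $m\in\Z$ so that
$\xi=m+k_12^{1/3}+k_22^{2/3}$ has $|\xi|\leq1/2$. This is a non-zero algebraic
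integer whose two other conjugates have modulus at most $4|k|$. So
$|\xi|\geq(4|k|)^{-2}$, and $|\e^{2\pi i\xi}-1|\geq4|\xi|\geq\frac14|k|^{-2}$.

The radii in the proof of Proposition~\ref{prop-series} converge to
$\rho=r_0(\gamma/40)^2\,16^{-\tau-2}$. For this $\alpha$, the map
\eqref{example} therefore satisfies Theorem~\ref{thm-main} whenever
$0<t\leq10^{-11}$.
\end{rema}


\section{Arbitrary real surfaces}\label{sec-general}

Let $f$, $X$ and $S$ be as in Theorem~\ref{thm-general}. Replacing $f$ by an
iterate does not change its periodic points, so we assume that $f(S)=S$. By the
identity principle, $f_{|S}$ has infinite order.

A \emph{rotation} of the sphere $\P^1(\C)$ is a map
$\zeta\mapsto\e^{i\beta}\zeta$ with $\beta$ real, and a rotation of a torus
$\C/\Lambda$ is a translation. The rotations of the projective plane
$\P^1(\C)/(\zeta\sim-1/\bar\zeta)$ are induced by those of the sphere. The
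rotations of a Klein bottle $(\C/\Lambda)/(\zeta\sim\bar\zeta+c)$ are induced by
real translations.

We use two classical facts. First, a smooth Riemannian metric on an oriented
surface defines a complex structure, for which the orientation-preserving
isometries are holomorphic \cite{chern}. Second, a compact connected Riemann
surface is $\P^1(\C)$ in genus $0$, is a quotient $\C/\Lambda$ in genus $1$, and
has finitely many automorphisms in higher genus \cite{farkas-kra}.

\subsection{An invariant metric}

The following is the usual averaging argument.

\begin{lemm}\label{lem-metric}
The map $f_{|S}$ preserves a smooth Riemannian metric.
\end{lemm}

\begin{proof}
By normality and Cauchy's inequalities, the derivatives of any given order of
the maps $f^n_{|S}$, $n\in\Z$, are uniformly bounded. Let $\mu$ be a smooth
metric on $S$. The metrics $(f^n)^*\mu$ are bounded in every $\mathcal C^k$
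norm. They are also bounded below by a fixed positive multiple of $\mu$, by the
bound on the differentials of the $f^{-n}$. The same holds for the averages
$\mu_m=\frac1m\sum_{n=0}^{m-1}(f^n)^*\mu$. By Ascoli's theorem, a subsequence of
$(\mu_m)$ converges to a smooth metric. This metric is invariant, since
$f^*\mu_m-\mu_m=\frac1m\big((f^m)^*\mu-\mu\big)$ tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-general}}

If $S$ is orientable, put $\Sigma=S$ and $h=f^2_{|S}$. Otherwise, let $\Sigma$
be the orientation double cover, $\iota$ its deck involution, and $h$ the
orientation-preserving lift of $f_{|S}$, which commutes with $\iota$. The metric
of Lemma~\ref{lem-metric} makes $\Sigma$ a compact connected Riemann surface, on
which $\iota$ is antiholomorphic without fixed point and $h$ is an automorphism
of infinite order. So $\Sigma$ has genus $0$ or $1$. A point of $S$ is periodic
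exactly when its preimages in $\Sigma$ are.

\smallskip
\emph{Genus $0$.} Here $h$ is a M\"obius map. As it is an isometry, no
non-constant orbit converges to a fixed point. So $h(\zeta)=\e^{i\beta}\zeta$ in
a suitable coordinate, with $\beta\in\R\setminus2\pi\Q$, and its periodic points
are $0$ and $\infty$. If $S$ is orientable, it is a sphere with two periodic
points. Otherwise $\iota$ must exchange $0$ and $\infty$, so
$\iota(\zeta)=c/\bar\zeta$. The number $c$ is real because $\iota^2=\id$, and
negative because $\iota$ has no fixed point. Rescaling $\zeta$ gives $c=-1$.
Thus $f$ is a rotation of the projective plane, with one periodic point.

\smallskip
\emph{Genus $1$.} Here $h$ is an affine map of $\C/\Lambda$ whose linear part is
a root of unity. Some iterate of $h$ is therefore a translation
$\zeta\mapsto\zeta+b$ of infinite order, and there is no periodic point. This
settles the case where $S$ is a torus. Otherwise $S$ is a Klein bottle, and
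after rotating the coordinate we have $\iota(\zeta)=\bar\zeta+c$. Commutation
with $\iota$ gives $b\equiv\bar b$ modulo $\Lambda$. The translation by $2b$ is
then the translation by the real number $b+\bar b$, so an iterate of $f$ is a
rotation of $S$.

\smallskip
In all four cases the number of periodic points is $\chi(S)$.\qed

\begin{thebibliography}{99}

\bibitem{ahh}
M.~J. Ablowitz, R.~Halburd and B.~Herbst,
\emph{On the extension of the Painlev\'e property to difference equations},
Nonlinearity \textbf{13} (2000), 889--905.

\bibitem{bernard}
P.~Bernard,
\emph{The Siegel--Bruno linearization theorem}, arXiv:2312.07119.

\bibitem{bustamante-llave}
A.~P. Bustamante and R.~de la Llave,
\emph{Gevrey estimates for asymptotic expansions of tori in weakly dissipative
systems}, arXiv:2010.06006.

\bibitem{ccl}
R.~C. Calleja, A.~Celletti and R.~de la Llave,
\emph{Domains of analyticity of Lindstedt expansions of KAM tori in dissipative
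perturbations of Hamiltonian systems}, arXiv:1506.00057.

\bibitem{cao}
J.~Cao,
\emph{Dynamics on projective K3 surfaces: Herman rings}, arXiv:2609.38013.

\bibitem{chern}
S.-S. Chern,
\emph{An elementary proof of the existence of isothermal parameters on a
surface}, Proc. Amer. Math. Soc. \textbf{6} (1955), 771--782.

\bibitem{diller-favre}
J.~Diller and C.~Favre,
\emph{Dynamics of bimeromorphic maps of surfaces},
Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem{farkas-kra}
H.~M. Farkas and I.~Kra,
\emph{Riemann surfaces}, 2nd ed., Graduate Texts in Math. 71, Springer, 1992.

\bibitem{herman}
M.~R. Herman,
\emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a
des rotations}, Publ. Math. IH\'ES \textbf{49} (1979), 5--233.

\bibitem{moncet}
A.~Moncet,
\emph{Sur la dynamique des diff\'eomorphismes birationnels des surfaces
alg\'ebriques r\'eelles : ensemble de Fatou et lieu r\'eel},
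Ann. Fac. Sci. Toulouse Math. (6) \textbf{22} (2013), 337--352;
arXiv:1206.3692.

\bibitem{moser}
J.~Moser,
\emph{Convergent series expansions for quasi-periodic motions},
Math. Ann. \textbf{169} (1967), 136--176.

\bibitem{pujals-roeder}
E.~R. Pujals and R.~K.~W. Roeder,
\emph{Two-dimensional Blaschke products: degree growth and ergodic
consequences}, arXiv:0809.2340.

\bibitem{xie}
J.~Xie,
\emph{Periodic points of birational transformations on projective surfaces},
Duke Math. J. \textbf{164} (2015), 903--932.

\bibitem{zehnder}
E.~Zehnder,
\emph{Generalized implicit function theorems with applications to some small
divisor problems, I}, Comm. Pure Appl. Math. \textbf{28} (1975), 91--140.

\end{thebibliography}

\end{document}
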